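# Counting All Dyons in $\mathcal N=8$ String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed formula is derived for the index of 1/8-BPS black holes in type II string theory on $T^6$. It holds for every charge with positive Cremmer–Julia invariant and is manifestly invariant under $E_7(\mathbb Z)$. It covers the U-duality orbits left open by earlier work, including all bound states at threshold. The derivation uses T-duality of Euclidean D-branes to determine how the index depends on momentum and winding. The same argument yields the multiple cover formula conjectured for Donaldson–Thomas invariants of abelian threefolds.

**Contents**

1. Introduction
2. Review of the index and the charge lattice
3. The index for arbitrary charge
4. Twisted sectors of the D-brane system
5. Derivation for primitive charges
6. Derivation for non-primitive charges
7. Checks

## 1. Introduction

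In this paper we determine the helicity supertrace of four-dimensional $\mathcal N=8$ string theory for every charge $\Gamma$ with Cremmer–Julia invariant $\Delta(\Gamma)>0$. The answer is equation (3.3). The method is to add momentum and winding to a D-brane system. This leaves $\Delta$ fixed but moves the charge to a less divisible U-duality orbit. The resulting change in the index comes from branes on quotient tori, which have smaller $\Delta$. This gives a recursion, which we solve.

Shih, Strominger and Yin [1] obtained the index for coprime charges from the five-dimensional count of Maldacena, Moore and Strominger [2]. Sen [3,4] extended it to charges for which a certain arithmetic invariant $\psi$ equals one, and raised the problem of removing this condition. To our knowledge his is the most general formula derived so far, and recent direct D-brane counts [5] lie within its range. An extension was conjectured in [6], but our result differs from it. For non-primitive charges the existence of threshold bound states is listed as an open problem in [7].

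Two earlier ideas are close to our method. Sen [8] attributed the subleading terms of his formula to orbifolds of the near-horizon geometry. Blomme and Carocci [9] used refinements by torsion data to reduce imprimitive curve counts on abelian surfaces to primitive ones.

Our derivation has three physical inputs: U-duality, the result of [1], and the twisted sector relation (4.5). We obtain the last from the weakly coupled D-brane path integral, so it is a physical result and not a mathematical theorem. The passage from these inputs to (3.3) is exact arithmetic and is given in full.

Section 2 reviews what is known, and section 3 states the formula. Section 4 derives the recursion, sections 5 and 6 solve it, and section 7 gives three checks.

## 2. Review of the index and the charge lattice

Let $\Omega(\Gamma)=-B_{14}(\Gamma)$ be the index, normalized so that a 1/8-BPS multiplet built on a spinless state contributes $+1$. For $\Delta>0$ it does not jump in moduli space [3], so it is an $E_7(\mathbb Z)$ invariant function of $\Gamma\in\mathbb Z^{56}$.

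Under $E_6$ write $\Gamma=(p^0,P,X,n)$, where $p^0$ and $n$ are the D6 and D0 charges. The 27-vector $X$ contains the D2 class $\beta$, the momenta and the NS5 charges. Let $\det X$ be its cubic invariant and $X^\#$ the gradient of $\det X$. Then
$$\Delta(1,0,X,n)=4\det X-n^2 .$$

We use two theorems of Krutelevich [10].

- Every $X$ is $E_6(\mathbb Z)$ equivalent to a D2 charge $\mathrm{diag}(Q_1,Q_2,Q_3)$ on $T_1^2\times T_2^2\times T_3^2$, with $Q_1|Q_2|Q_3$.
- Every $\Gamma$ is $E_7(\mathbb Z)$ equivalent to a charge
$$m\,\big(1,0,\mathrm{diag}(Q_1,Q_2,Q_3),n\big),\qquad m=\gcd\Gamma. \tag{2.1}$$

Define $\hat c$ by
$$-\vartheta_1(y|q)^2\,\eta(q)^{-6}=\sum_{N,n}\hat c(4N-n^2)\,q^Ny^n .$$
Thus $\hat c(-1)=1$, $\hat c(0)=-2$, $\hat c(3)=8$ and $\hat c(4)=-12$. The only counting result we assume is the following case of [1]:
$$\Omega\big(1,0,\mathrm{diag}(1,1,N),n\big)=(-1)^{\Delta+1}\hat c(\Delta). \tag{2.2}$$

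Let $\tilde\Gamma$ be the charge whose components are $\frac12\partial\Delta/\partial\Gamma$, with the index raised by the Dirac pairing. Set
$$\psi_1=\gcd(\Gamma\otimes\Gamma)_{\bf 133},\qquad \psi_2=\tfrac12\gcd(\Gamma\wedge\tilde\Gamma).$$
These are $\psi$ and $\chi/2$ of [4]. The 133 quadrics in $\psi_1$ are the equations defining 1/2-BPS charges. Sen's formula is
$$\Omega(\Gamma)=(-1)^{\Delta+1}\sum_{k|\psi_2}k\,\hat c(\Delta/k^2)\qquad\text{if }\psi_1=1. \tag{2.3}$$

## 3. The index for arbitrary charge

One more invariant is needed. Put $\delta=\sqrt{-\Delta}$ and
$$Z(\Gamma)=\tfrac12(\tilde\Gamma+\delta\,\Gamma).$$
The 56 components of $Z$ span a lattice $I(\Gamma)\subset\mathbb Q(\delta)$. Its covolume in the basis $(1,\delta/2)$ is $\psi_2$. We define $\psi_3$ to be the gcd of the norms $x\bar x$ of all $x\in I(\Gamma)$. The invariant $\psi_j$ has degree $2j$ in the charge. Set
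$$h_k(\Gamma)=\gcd\Big(k,\ \psi_1,\ \frac{\psi_2}{k},\ \frac{\psi_3}{k^2}\Big). \tag{3.1}$$

Write $\sigma_a(h)=\sum_{r|h}r^a$, which is zero if $h$ is not an integer. For integers $N\equiv0,3 \pmod 4$ define, using the Kronecker symbol,
$$\hat c_u(N)=\sum_{te=u}t^{10}e^6\Big(\frac{-N}{e}\Big)\,\hat c(t^2N),$$
and put $\hat c_u(N)=0$ for all other $N$. Finally let
$$d(\Gamma)=(-1)^{\Delta+1}\sum_{j|\Gamma}j^{10}\,\Omega(\Gamma/j). \tag{3.2}$$

Our result is that $d=F$ for all $\Gamma$ with $\Delta>0$, where
$$\boxed{\,F(\Gamma)=\sum_{u|\Gamma}\ \sum_{k\ge1}k\;\sigma_4\big(h_k(\Gamma/u)\big)\;\hat c_u\!\left(\frac{\Delta(\Gamma)}{u^4k^2}\right).} \tag{3.3}$$
The sums are finite. Möbius inversion gives the index itself:
$$\Omega(\Gamma)=\sum_{j|\Gamma}\mu(j)\,j^{10}\,(-1)^{\Delta(\Gamma/j)+1}F(\Gamma/j).$$

Let us make this explicit for $\Gamma=(1,0,X,n)$. With $\omega=(n+\delta)/2$ we have, up to signs,
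$$Z=(\omega,\ X^\#,\ \bar\omega X,\ \bar\omega^2),\qquad \omega\bar\omega=\det X. \tag{3.4}$$
Since $\gcd X^\#$ divides $\det X$, this gives $I=\mathbb Z\omega+\mathbb Z\psi_2$ and
$$\psi_1=\gcd(X,n),\qquad \psi_2=\gcd(X^\#,nX,n^2),\qquad \psi_3=\gcd(\det X,n\psi_2,\psi_2^2).$$
If $k^2$ divides both $\det X$ and $\Delta$, then $k|n$. Therefore the conditions $r|h_k$ and $k^2|\Delta$ together are equivalent to
$$r\,|\,k\,|\,n,\qquad r\,|\,X,\qquad rk\,|\,X^\#,\qquad rk^2\,|\,\det X. \tag{3.5}$$
For diagonal $X$ the formula becomes
$$F=\sum_{k|n}k\,\sigma_4\Big(\frac{k_1k_2k_3}{k^2}\Big)\,\hat c\Big(\frac{4Q_1Q_2Q_3-n^2}{k^2}\Big),\qquad k_i=\gcd(k,Q_i). \tag{3.6}$$

For $\psi_1=1$ this is (2.3). The divisibility conditions (3.5) already occur in [2,6], but with $\sigma_0$ in place of $\sigma_4$. The two weights agree for the coprime $(Q_1,Q_2,Q_3)$ treated in [2].

As an example, take one D6-brane and no D0-branes, with $\Delta=32$. We have $\hat c(32)=-36088$ and $\hat c(8)=-56$. The D2 charges $(1,1,8)$ and $(1,2,4)$ give the known values $36088$ and $36200$. The charges $(2,2,2)$ give
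$$\Omega=36088+34\cdot56=37992 .$$

## 4. Twisted sectors of the D-brane system

Let $\Lambda=\Gamma^{6,6}$, with spinor lattices $S^\pm$. Consider charges $(v,w)$ consisting of a D-brane charge $v\in S^+$ and a momentum-winding vector $w\in\Lambda$. We write $gv$ for the Clifford product.

Shifting the RR axions by $C\in S^-\otimes\mathbb Q$ acts by
$$(v,w)\mapsto(v,w+w_C),\qquad w_C\cdot g=\langle C,gv\rangle. \tag{4.1}$$
The map $g\mapsto gv$ is injective when $\Delta(v)\neq0$. Hence every $w$ arises from a rational $C$, and $\Delta(v,w)=\Delta(v)$.

For integral $C$, (4.1) is a U-duality. The orbit of $(v,w)$ therefore depends on $w$ only through the character it defines on the finite group
$$G_v=\{g\in\Lambda\otimes\mathbb Q:\ gv\in S^-\}/\Lambda .$$
So we may expand
$$d(v,w)=\sum_{g\in G_v}A_v(g)\,e^{2\pi i w\cdot g},\qquad D(v)\equiv A_v(0). \tag{4.2}$$
We will express every $A_v(g)$ through the average $D$.

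Compactify Euclidean time with period $T$, and consider the connected part of $\mathrm{Tr}\,(-1)^{2J_3}e^{-T(E-i\varpi J_3)}$ at leading order in $\varpi$. For a multiplet of mass $M$ and action $S=MT$, the 28 fermion zero modes give $(T\varpi)^{14}$. The center of mass gives $(T\varpi)^{-2}\sqrt S/T$ per unit length of the rotation axis. The product scales as $T^{11}$ at fixed $S$. A particle of charge $\Gamma/j$ winding $j$ times therefore has relative weight $j^{11}/j$. This is the standard multiple cover argument [11], and it produces the sum in (3.2).

The instanton weight also contains a sign, which is a quadratic refinement of the Dirac pairing [12]. We measure RR potentials from the origin fixed by T-duality, so the refinement must be T-duality invariant. This singles out $(-1)^\Delta$, since two invariant refinements would differ by an invariant linear form mod 2. The weight is thus $d(v,w)$, up to an overall constant.

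At weak coupling, $w$ is the momentum conjugate to the twelve translation and Wilson line zero modes of the branes. The energy is $M(v)+\frac12wH^{-1}w$, where $H$ is their inertia tensor. Insert a twist $e^{-2\pi iw\cdot g_0}$, substitute (4.2), and Poisson resum over $w$. The result is a sum over lifts $g$ of elements of $G_v$, with terms proportional to
$$\frac{A_v(g)}{T}\ \varpi^{12}\sqrt{S\det(TH)}\ \exp\Big[-S-\frac{2\pi^2}{T}(g-g_0)H(g-g_0)\Big]. \tag{4.3}$$
By (4.1), this term couples to the axions through the phase $e^{\mp2\pi i\langle C,gv\rangle}$. It is therefore the contribution of Euclidean D-branes on $T^7$ with charge
$$V=(1+dt\wedge g)\,v .$$
These branes move by $g$ in one period. Choosing $g_0=g$ makes them static in the twisted background.

The spinor $V$ is annihilated by the null vector $(1,g,-g^2/2)\in\Gamma^{7,7}\otimes\mathbb Q$. Let $K=K(g)$ be the least positive integer such that $Kg\in\Lambda$ and $Kg^2/2\in\mathbb Z$. Then $K(1,g,-g^2/2)$ is primitive, so an element of $Spin(7,7;\mathbb Z)$ takes it to $(1,0,0)$. In the new frame, $V$ is the worldline of a particle on a time circle of length $KT$. Call its charge $v_g\in S^+$. If $g$ is a translation, $v_g$ is just the charge of the brane on $T^6/\langle g\rangle$.

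The composite map $v\mapsto V\mapsto v_g$ rescales the vector $(1,0,0)$ by $1/K$. It therefore acts on $S^+$ as $K^{-1/2}$ times a rotation. Since $Z$ is cubic, we find
$$\Delta(v_g)=\frac{\Delta(v)}{K^2},\qquad \gcd v_g=\gcd(v,gv),\qquad I(v_g)=\frac1K\,\mathrm{span}(Z,gZ). \tag{4.4}$$

Now evaluate the same amplitude in the new frame. There the background differs from an untwisted one only by time translations accompanying the spatial cycles and their T-duals. These affect only modes of nonzero frequency, which cancel by supersymmetry. The amplitude is therefore the $g=g_0=0$ term of (4.3) for the charge $v_g$ and period $KT$.

The quantities $S$ and $TH$ are integrals over the same worldvolume in both frames, and both Narain lattices are unimodular. Only the factor $1/T$ changes. Hence $A_v(g)=D(v_g)/K$, that is,
$$d(v,w)=\sum_{g\in G_v}e^{2\pi iw\cdot g}\,\frac{D(v_g)}{K(g)} . \tag{4.5}$$
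This is a fixed point formula: the sector twisted by $g$ counts the branes that descend to the quotient by $g$.

It remains to show that (2.2), (4.5) and U-duality force $d=F$. Since $K(g)>1$ for $g\ne0$, we can define a function $D_F$ recursively by
$$F(v,0)=\sum_{g\in G_v}\frac{D_F(v_g)}{K(g)}. \tag{4.6}$$
Let $\Phi(v,w)$ be the right side of (4.5) with $D_F$ in place of $D$. We argue by induction on $\Delta$. If $d=F$ for all smaller $\Delta$, then $D(v_g)=D_F(v_g)$ for $g\neq0$, and so
$$d(v,w)-\Phi(v,w)\quad\text{is independent of }w. \tag{4.7}$$

It is useful to treat the $\hat c(\Delta/k^2)$ as independent symbols labelled by $k$. Their coefficients in $F$ are multiplicative in $k$, and the factor at a prime $p$ depends only on the charge over $\mathbb Z_p$. Since $G_v$ and $K$ factor over primes, the same holds for $D_F$ and $\Phi$. Identities among these functions can thus be checked one prime at a time.

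## 5. Derivation for primitive charges

Take $v=(1,0,\beta,n)$ with $\beta=\mathrm{diag}(Q_1,Q_2,Q_3)$. Let $w=(w_1,w_2,w_3)$ be a pure momentum, with $w_i\in\mathbb Z^2$ along $T^2_i$. We will show that $\Phi(v,w)=F(v,w)$, and that for primitive spinors
$$D_F(v)=\sum_k\frac1k\,\sigma_2\big(h_k(v)\big)\,\hat c(\Delta/k^2). \tag{5.1}$$
To do so we insert (5.1) into the right side of (4.5).

Because there is one D6-brane and no D4-brane, integrality of $gv$ forces the Wilson line part of $g$ to be integral. So $g=(g_1,g_2,g_3)$ is a translation of order $K$. In homology,
$$V=[T^7]+(\partial_t+g)\wedge\beta+n(\partial_t+g),$$
and $K(\partial_t+g)$ is primitive. Thus $v_g=(1,0,\beta_g,n/K)$. Wedging $\partial_t+g$ with $\beta$, with $\beta^\#=\beta^2/2$ and with $\beta^3/6$ gives
$$\gcd\beta_g=\gcd(\beta,g\wedge\beta),\qquad K\gcd\beta_g^\#=\gcd(\beta^\#,g\wedge\beta^\#),\qquad K^2\det\beta_g=\det\beta .$$

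Apply (3.5) to the terms $(k',r)$ of (5.1) for $v_g$, and put $k=Kk'$. Each term has weight $r^2k^{-1}\hat c(\Delta/k^2)$. The conditions not involving $g$ are $k|n$ and $r|h$, where $h=k_1k_2k_3/k^2$. The remaining conditions say that
$$\frac kr\,g,\qquad \frac{g\wedge\beta}{r},\qquad \frac{g\wedge\beta^\#}{rk}$$
are integral, and they imply $g\in G_v$.

Put $s=h/r$. For $\{i,j,l\}=\{1,2,3\}$, these conditions say that the order of $g_i$ divides
$$\frac1r\gcd\Big(k,Q_j,Q_l,\frac{Q_jQ_l}{k}\Big)=\frac{k_jk_l}{rk}=\frac{sk}{k_i}.$$
The sum of $e^{2\pi iw\cdot g}$ over this subgroup vanishes unless $sk/k_i$ divides $w_i$ for each $i$. In that case it equals $\prod_i(sk/k_i)^2=s^6k^2/h^2$. Multiplying by $r^2/k$ leaves $ks^4$. The total is
$$\sum_{k|n}k\;\sigma_4\Big(\gcd\big(h,\ w_i,\ Q_iw_i/k\big)\Big)\,\hat c(\Delta/k^2), \tag{5.2}$$
where the gcd runs over all $i$.

On the other hand $(v,w)=(1,0,X,n)$, where $X$ has components $Q_i,w_i$. Then $X^\#$ has components $Q_jQ_l,\ Q_iw_i$, and $\det X=Q_1Q_2Q_3$. By (3.5), the expression (5.2) is exactly $F(v,w)$.

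The calculation works equally over $\mathbb Z_p$. There any primitive spinor is a unit times one of the above form: move a unit component to the D6 slot, remove the D4 charge by a $B$-field shift, and skew-diagonalize $\beta$. The case $w=0$ therefore shows that (5.1) solves (4.6) at every prime not dividing $v$. The general case then gives $\Phi=F$.

By (4.7), $d-F$ is unchanged when momentum is added. Start from any primitive charge in the form (2.1) and add $w_1=(1,0)$. Then $\gcd X=1$, so $E_6(\mathbb Z)$ brings $X$ to diagonal form with $Q_1=1$. Add $w_1=(1,0)$ again. Now $\gcd X^\#=1$, so $X$ is equivalent to $\mathrm{diag}(1,1,N)$, and $d-F=0$ by (2.2). This completes the inductive step for primitive charges.

## 6. Derivation for non-primitive charges

Let $v$ have the form (2.1), and fix a prime $p|m$. We will find a finite difference operator $\mathcal L$ in $w$ such that $\mathcal L\Phi=\mathcal LF$. Its shifts are trivial at the other primes, where $\Phi$ and $F$ agree by (4.6).

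We therefore work over $\mathbb Z_p$. All gcds and divisors are powers of $p$, and $\sim$ means equality up to a unit.

### 6.1 The charge as a triple of quadratic orders

The charge $v$ is a $2\times2\times2$ cube in $\bigotimes_iH^{\rm even}(T_i^2)$. We use the local form of Bhargava's description of such cubes [13]. By (3.4), $Z$ is the pure tensor $\omega\bigotimes_i(1,\bar\omega/Q_i)$. Every rank two lattice in $E=\mathbb Q_p\otimes\mathbb Q(\delta)$ is a multiple of an order. Hence there are orders $O_1\subset O_2\subset O_3$, after relabelling, and an element $\xi\in E$ such that $v$ is the trilinear form
$$v(y_1,y_2,y_3)=\tau(\xi y_1y_2y_3),\qquad y_i\in O_i,\qquad \tau(x)=\frac{x-\bar x}{\delta}.$$
In the same notation $Z=\xi y_1y_2y_3$.

Let $O_i$ have discriminant $-\Delta/f_i^2$, so that $f_1|f_2|f_3$. Put $\tau_i=f_i\tau$ and $q=f_2/f_1$. The pairing $\tau_i(xy)$ is perfect on $O_i$, and $(f_3/f_2)O_3\subset O_2$.

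The binary form $\det v(y,\cdot,\cdot)$ is a unit times $\xi\bar\xi\,y\bar y/f_2f_3$. Its discriminant is $-\Delta$, so $\xi\bar\xi\sim f_1f_2f_3$ and its content is $f_1$. The same holds in the other two slots. For (2.1) these contents are $m^2\gcd(Q_i,n,Q_jQ_l)$, whose gcd is $\psi_1$. Since $I=\xi O_3$, we obtain
$$(\psi_1,\psi_2,\psi_3)=(f_1,\ f_1f_2,\ f_1f_2f_3),\qquad h_k=k^{-2}\prod_i\gcd(k,f_i). \tag{6.1}$$
At fixed $\Delta$ we may thus write $F=F(m;f_1,f_2,f_3)$, which is symmetric in the $f_i$.

Put $\theta=\xi/f_3$. Then $\theta\in O_3$ and $\theta\bar\theta\sim f_1f_2/f_3$. The gcd $m$ is the largest power of $p$ dividing $\theta$ in $O_3$.

The Narain lattice is $\bigoplus_iO_i^2$. A vector $g=(g_i,g_i')$ has $g^2/2=\sum_i\tau_i(g_i\bar g_i')$, after rescaling the $g_i'$ by units. It acts on $v$ by inserting $g_i$ or $g_i'$ in the $i$-th slot. Thus $gv$ is integral exactly when
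$$x_1=\theta g_1\in O_3,\qquad x_2=\theta g_2\in O_3,\qquad x_3=\frac{f_3}{f_2}\,\theta g_3\in O_2,$$
and likewise for the primed variables. The lattices $O_1,O_2,O_3$ have index $f_2,f_1,f_1$ in the allowed lattices of $g_1,g_2,g_3$. Hence $|G_v|=f_1^4f_2^2$.

For $\zeta\in p^{-1}O_2/O_2$ define $w_\zeta$ by
$$w_\zeta\cdot g=\tau_2(\zeta x_3)=v(1,\zeta,g_3).$$
This vector is null, and it is integral because $p|m$. For a maximal ideal $\mathfrak p\subset O_2$ with dual lattice $\mathfrak p^\vee$, let $\mathrm{Av}_{\mathfrak p}$ average over shifts of $\zeta$ by the nonzero elements of $\mathfrak p^\vee/O_2$. Define
$$\mathcal L=\prod_{\mathfrak p}(1-\mathrm{Av}_{\mathfrak p}),\qquad\text{evaluated at }\zeta=0 .$$
Applied to $e^{2\pi iw_\zeta\cdot g}$, this gives zero unless $x_3$ is a unit of $O_2$. For a unit it gives the inverse density of units. Therefore
$$\mathcal L\Phi=f_1^4f_2^2\,\Big\langle \frac{D_F(v_g)}{K(g)}\Big\rangle , \tag{6.2}$$
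where $x_3$ is uniformly distributed on the units and the other five variables on their lattices.

### 6.2 The twisted sectors

Suppose $x_3$ is a unit. Then $v_g$ is primitive, so (5.1) applies to it. We need $K$ and the three invariants of $v_g$.

The components of $Z$ and $gZ$ span $f_2O_2$. Indeed those from $g_3$ span $f_2x_3O_2$, and the others lie in $f_2O_2$ or in $f_3O_3\subset f_2O_2$. By (4.4),
$$\psi_2(v_g)=L,\qquad\psi_3(v_g)=L^2,\qquad L\equiv f_2/K .$$

Next we compute $K$. The element $g_3\sim x_3\bar\theta/f_1$ has order $f_1/m$ modulo $O_3$. Multiplication by $f_1/m$ also makes $g_3',g_2,g_2'$ integral, and it takes $g_1,g_1'$ into $O_2$. An element of $O_2$ lies in $O_1$ exactly when $\tau_1$ of it is integral. We have
$$\tau_1(g_1)\sim m\alpha/f_2,\qquad \alpha=\tau_3(x_1\bar\theta/m).$$
Complete $\alpha$ to integral coordinates $(\alpha,\gamma)$ of $x_1$, and use $(\alpha',\gamma')$ for $x_1'$. With a suitable normalization of $\gamma$,
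$$f_2\,\frac{g^2}{2}=\alpha\gamma'-\alpha'\gamma+qB,\qquad B=f_1\big[\tau_2(g_2\bar g_2')+\tau_3(g_3\bar g_3')\big].$$
The two terms of $B$ are units times $\tau_3(x_2\bar x_2')$ and $\tau_2(x_3\bar x_3')$. So $B$ is uniform on $\mathbb Z_p$ and independent of $x_1,x_1'$. Collecting denominators,
$$L=\gcd\big(mq,\ m\alpha,\ m\alpha',\ \alpha\gamma'-\alpha'\gamma+qB\big). \tag{6.3}$$

Finally we claim that
$$\psi_1(v_g)=\gcd(m,q,\alpha,\alpha',\gamma,\gamma',B). \tag{6.4}$$
The normal form of a primitive spinor shows that $r|\psi_1(v_g)$ exactly when $V$ is a pure spinor mod $r$.

Write $O_2=\mathbb Z_p[\omega_2]$ with $\tau_2(\omega_2)=1$. Use the bases $(1,q\omega_2)$ of $O_1$ and $(-\bar\omega_2/x_3,\,1/x_3)$ of $O_2$. In these bases $v(\cdot,\cdot,g_3)=\mathrm{diag}(1,q)$. This is the coefficient of $dt\,dz^5$ in $V$, where $z^5,z^6$ are coordinates on $T^2_3$.

T-dualize along $t$ and $z^5$. Then $V=1+\mathcal F+\cdots$, and every term of the two-form $\mathcal F$ contains $dz^5$ or $dz^6$. Purity means $V\equiv e^{\mathcal F}$. The four-form components without the factor $dz^5dz^6$ must therefore vanish mod $r$. They include
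$$q,\qquad v(1,x_3^{-1},\cdot),\qquad v(g_1,x_3^{-1},\cdot),\qquad v(g_1',x_3^{-1},\cdot).$$
Hence $r$ divides $q$, $m$, $x_1$ and $x_1'$.

Given these conditions, $V$ reduces mod $r$ to an eight-component spinor $\lambda\phi$ on $T_2^2\times T_3^2$. Here $\phi=v(1,\cdot,\cdot)$, and $\lambda$ is the part of $g$ on these two tori. Such a spinor is pure exactly when its norm vanishes. Its norm is $\pm\frac12\lambda^2\det\phi\sim B$. This proves (6.4).

Now insert (5.1) into (6.2), writing its summation variable as $L/l$:
$$\mathcal L\Phi=f_1^4f_2\sum_l l\,W_l\;\hat c\Big(\frac{l^2\Delta}{f_2^2}\Big),\qquad W_l=\sum_{r|l}r^2\,\mathrm{Prob}\big[\,r|\psi_1(v_g),\ rl|L\,\big].$$
Put $t_0=l/\gcd(l,q)$ and $t_1=\gcd(l,m)$. The probability vanishes unless $r$ divides $\gcd(l,m,q,mq/l)=t_1/t_0$.

For such $r$, requiring $r$ to divide $\alpha,\alpha',\gamma,\gamma',B$ costs a factor $r^{-5}$. Divide these five variables, and also $m$ and $q$, by $r$. The condition $rl|L$ then says that $l/r$ divides (6.3) in the new variables.

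Impose divisibility of the last entry of (6.3) by averaging over additive characters labelled by $b$ mod $l/r$. The average over $B$ forces $t_0|b$. The averages over $\gamma,\gamma'$ force $l/r$ to divide $b\alpha$ and $b\alpha'$. The probability is therefore
$$r^{-5}\Big(\frac rl\Big)^3\sum_{b \bmod l/r,\ \ t_0|b}\gcd(t_1/r,\,b)^2 .$$
The number of $b$ with $\gcd(t_1/r,b)=t$ is $(l/t_1)\,\varphi(t_1/rt)$, where $\varphi$ is Euler's function. Summed over $r$, this number is $l/t$. Hence
$$W_l=l^{-2}\sum_{t_0|t|t_1}t .$$
The conditions on $t$ say that $t|m$, $t|l$ and $(l/t)|q$. Setting $k=tf_2/l$, we arrive at
$$\mathcal L\Phi=f_1^4\sum_{t|m}\ \sum_{f_1|k|f_2}k\;\hat c\Big(\frac{t^2\Delta}{k^2}\Big). \tag{6.5}$$

### 6.3 Comparison with the formula

To compute $\mathcal LF$ we need the invariants of $(v,w_\zeta)$ for $\zeta\ne0$.

The 133 quadrics evaluated on $(v,w)$ are those of $v$, together with $wv$ and $w^2/2$. The vector $w_\zeta$ has the single coordinate $x_3'\sim f_1\bar\zeta$, so $\gcd(w_\zeta v)=f_1/p$. Applying the rational transformation (4.1) to $Z$ gives the lattice $I$. Thus
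$$\psi_1(v,w_\zeta)=f_1/p,\qquad I(v,w_\zeta)=\xi\,(O_3+\zeta O_3). \tag{6.6}$$

The gcd of $(v,w_\zeta)$ is $m$ if $\zeta$ pairs integrally with $\mathfrak a=(f_3/f_2)(\theta/m)O_3$, and is $m/p$ otherwise. Here $\mathfrak a$ is an ideal of $O_2$ of index $f_1/m^2$. If $f_1=m^2$ the distinction does not affect $F$, because the term $u=m$ vanishes when $\psi_1=f_1/p$. If $f_1>m^2$, then $\mathfrak a$ lies in exactly one maximal ideal, which we call $\mathfrak p$.

Let $\epsilon=\big(\frac{-\Delta/f_2^2}{p}\big)$, and define
$$\begin{aligned}F_0&=F(m;f_1,f_2,f_3), & F_1&=F(m;f_1/p,\,pf_2,\,f_3),\\ F_2&=F(m/p;f_1/p,\,f_2,\,f_2), & F_3&=F(m/p;f_1/p,\,f_2/p,\,f_2).\end{aligned}$$

Suppose first that $O_2$ is not maximal. Then $\epsilon=0$, there is one maximal ideal, and $\mathfrak p^\vee$ is the next larger order. By (6.6), $\psi_3$ is unchanged. The invariant $\psi_2$ is unchanged if $f_2<f_3$, and is divided by $p$ if $f_2=f_3$. In both cases $F(v,w_\zeta)=F_1$.

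Suppose next that $O_2$ is maximal, so that $f_2=f_3$. Only $k|f_2/u^2$ contribute to (3.3), so $pf_2$ may be replaced by $f_2$ in $F_1$. By (6.6), both $\psi_2$ and $\psi_3$ are divided by the norm of the denominator ideal of $\zeta$. There are three cases.

- If $p$ ramifies, then $\epsilon=0$ and $F(v,w_\zeta)=F_1$.
- If $p$ is inert, then $\epsilon=-1$ and $F(v,w_\zeta)=F_3$. Here $f_1=m^2$, so $F_1=F_2$.
- If $p$ splits, then $\epsilon=1$. The denominators $\mathfrak p$, $\bar{\mathfrak p}$ and $p$ give $F_1$, $F_2$ and $F_3$ respectively.

In every case
$$\mathcal LF=F_0-F_1-\epsilon\,(F_2-F_3).$$

By (6.1), replacing $(f_1,f_2)$ by $(f_1/p,pf_2)$ changes $h_k$ only when $f_1|k|f_2$, and then changes it from $f_1$ to $f_1/p$. Applying this to each $v/u$ and rescaling $k$ by $u^2$ gives
$$F_0-F_1=f_1^4\sum_{u|m}\ \sum_{f_1|k|f_2}k\,u^{-10}\,\hat c_u(\Delta/k^2). \tag{6.7}$$
When $\epsilon\neq0$, the sums $F_2$ and $F_3$ differ only at $k=f_2/u^2$, and
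$$F_2-F_3=p^{-4}f_1^4f_2\sum_{u|m/p}u^{-10}\,\hat c_u(\Delta/f_2^2). \tag{6.8}$$

Finally, substitute into (6.7) the identity
$$\hat c_u(N)=u^{10}\hat c(u^2N)+p^6\Big(\frac{-N}{p}\Big)\hat c_{u/p}(N),$$
whose last term is absent for $u=1$. The first term gives (6.5). The second survives only at $k=f_2$, where it gives $\epsilon$ times (6.8). Therefore $\mathcal LF=\mathcal L\Phi$.

Since $\mathcal L$ annihilates constants, (4.7) now implies $\mathcal L(d-F)=0$. This expresses $d-F$ at $(v,0)$ through its values at charges with the same $\Delta$ and with $\psi_1$ smaller by a factor $p$. Each of these can be brought to the form (2.1) again. After finitely many steps only primitive charges remain, and for them $d=F$ by section 5. This completes the induction and the derivation of (3.3).

## 7. Checks

Only (2.2) was assumed, so the recovery of Sen's formula (2.3) already tests the factor $1/K$ and the signs in (4.5). We give three further checks.

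**Donaldson–Thomas invariants.** An orbit of stable branes with finite stabilizer $G\subset T^{12}$ carries only those $w$ that are trivial on $G$. It therefore contributes to the average $D(v)$ with weight $1/|G|$. This is the weight in the reduced Donaldson–Thomas invariant of an abelian threefold. For ideal sheaves of curves of type $(Q_1,Q_2,Q_3)$ with $\Delta>0$, equation (5.1) gives
$$\mathrm{DT}_{n,\beta}=(-1)^{n+1}\sum_{k|n}\frac1k\,\sigma_2\Big(\frac{k_1k_2k_3}{k^2}\Big)\,\hat c\Big(\frac{4Q_1Q_2Q_3-n^2}{k^2}\Big).$$
This is the multiple cover formula conjectured by Bryan, Oberdieck, Pandharipande and Yin [14], including the weight $\sigma_2$. Here it is forced by U-duality and (4.5).

**Two-centered states.** The derivation assumed $\Delta>0$, but (3.3) also makes sense for $\Gamma=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2$ half-BPS. Then $\Delta=-\kappa^2$, where $\kappa=|\langle\gamma_1,\gamma_2\rangle|$. Following [3], the result should count two-centered states in the chamber where they exist.

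Let $m_i=\gcd\gamma_i$. Since $\tilde\Gamma=\pm\kappa(\gamma_1-\gamma_2)$, we have $\psi_3=\kappa^2m_1m_2$. The numbers $\kappa$, $\psi_1$ and $\psi_2/\kappa$ are gcds of bilinears in the $\gamma_i$, so $m_1m_2$ divides them. Only $\hat c_u(-1)=u^6$ contributes, and
$$F=\kappa\sum_{u|\gcd(m_1,m_2)}u^4\,\sigma_4\Big(\frac{m_1m_2}{u^2}\Big)=\kappa\,\sigma_4(m_1)\,\sigma_4(m_2).$$

There is one half-BPS multiplet for each half-BPS charge. It has 16 fermion zero modes, so its multiple covers have weight $j^4$ and sum to $\sigma_4(m_i)$. The result is thus exactly the two-body wall-crossing term, written in the multiple cover variables of [11]. This tests both the weight $\sigma_4$ and the factor $e^6$ in $\hat c_u$.

**An unused case of the recursion.** The relation (4.5) is overdetermined, and section 6 used only null $w$. Let $v=pv_0$, with $v_0$ as in (2.2) and $p\nmid\Delta_0=\Delta(v_0)$. Write $C_j=\hat c(p^j\Delta_0)$ and $\epsilon=\big(\frac{-\Delta_0}{p}\big)$. Then (3.3) gives
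$$d(v,0)=C_4+(p+p^5+p^{10})\,C_2+\big(p^2+(1+\epsilon)p^6+p^{10}\big)C_0 .$$
For $w^2=2$ we have $\psi_1=1$ and $\psi_2=p^2$, so $d(v,w)=C_4+pC_2+p^2C_0$.

The twisted sectors are $g=\lambda/p$ with $\lambda\in\Lambda/p\Lambda$ nonzero. By (5.1), each contributes $p^{-2}C_0$. There is an additional $p^{-1}C_2$ if $\lambda$ is null mod $p$. There is a further $C_0$ if $\lambda v_0$ is pure mod $p$, which happens on $1+\epsilon$ null six-planes.

The sums of $1-e^{2\pi iw\cdot\lambda/p}$ over these three sets are $p^{12}$, $p^{11}+p^6$ and $(1+\epsilon)p^6$. So (4.5) requires
$$d(v,0)-d(v,w)=(p^5+p^{10})\,C_2+\big((1+\epsilon)p^6+p^{10}\big)C_0 ,$$
in agreement with the two values above.
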